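\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\om}{\omega}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Euler circuits that yield perfect orders on Bratteli diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An order on a Bratteli diagram is \emph{perfect} if its Vershik map is a homeomorphism. Bezuglyi and Yassawi used linear relations between incidence matrix entries to describe when a diagram supports a perfect order with a given skeleton and correspondence. We give a short proof of their theorem. The relations are the degree conditions of Euler's theorem for an explicit graph. We make this graph connected by merging vertices, which does no harm because the path space is ultrametric. The correspondence is realized as the action of the Vershik map on maximal paths. An example shows that in general it cannot be realized level by level.
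\end{abstract}

\maketitle

\section{Introduction}

A \emph{Bratteli diagram} $B$ (Section \ref{diagrams}) is a graded graph whose infinite paths form a compact space $X_B$. An \emph{order} on $B$ (Section \ref{orders}) assigns a successor to each path that is not maximal. The order is \emph{perfect} when the successor map extends to a homeomorphism of $X_B$, called a \emph{Vershik map}. Every minimal homeomorphism of a Cantor set has a model of this kind \cite{hps}, and so does every aperiodic one \cite{med}.

To build a perfect order one can first prescribe its extremal edges, which form a \emph{skeleton} (Definition \ref{skeleton}), and a \emph{correspondence} $\sigma=(\sigma_n)$, which determines where the maximal paths are to go (Definition \ref{correspondence}). These data define directed graphs $\mathcal H_n$ (Definition \ref{graphs}). The main theorem of Bezuglyi and Yassawi \cite[Theorem 4.6]{by} says that, under a connectivity assumption on these graphs, the construction can be completed provided that the incidence matrices satisfy certain \emph{balance relations}, and that these relations are necessary. It extends a finite rank theorem of Bezuglyi, Kwiatkowski and Yassawi \cite{bky}; see \cite{bk} for a survey. The proof in \cite{by} builds a path in $\mathcal H_n$ by a greedy algorithm, follows the graph as it shrinks, and treats loops by a second procedure.

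We prove this result, Theorem \ref{main} below, with one application of Euler's theorem and one compactness argument. The idea of reading an order from an Eulerian path is due to \cite{bky,by}. Bezuglyi, Niu and Sun \cite[Theorem 8.2]{bns} later used Euler's degree criterion to order a class of diagrams with finitely many minimal components, and Eulerian trails are counted in the study of random orders in \cite{jqy}. We add two observations. First, there is a graph whose degree conditions are exactly the relations of \cite{by}. Second, when the maps $\sigma_n$ are set-valued, overlapping values can be merged without losing continuity (Lemma \ref{blocks}), and after merging the graph is connected.

We end with a remark on the statement. In \cite{by} the symbol $\sigma$ denotes both the sequence $(\sigma_n)$ and the homeomorphism that it induces from maximal to minimal paths. We prove in full generality that the order has the given skeleton and that its Vershik map extends this homeomorphism, which is how the conclusion is phrased in \cite[Corollary 4.9]{by}. Two stronger readings are possible, and Example \ref{counterexample} shows that both are false in general. One is that the languages of the order return each $\sigma_n$ exactly. The other, asserted in the proof in \cite{by}, is that the words of the order follow paths in $\mathcal H_n$. We prove the latter when the $\sigma_n$ are point maps or the integers in the hypothesis are all positive, and Remark \ref{exact} says exactly when it holds. No result of \cite{bky} or \cite{by} is used.

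\section{Definitions and notation}

\subsection{Bratteli diagrams}\label{diagrams}
A \emph{Bratteli diagram} $B$ has finite non-empty vertex sets $V_0=\{v_0\},V_1,V_2,\dots$ and finite edge sets $E_1,E_2,\dots$. An edge $e\in E_n$ has a source $s(e)\in V_{n-1}$ and a range $r(e)\in V_n$. Every vertex is a source, and every vertex other than $v_0$ is a range. The \emph{incidence matrix} $F_n$ has as its entry $f^{(n)}_{u,w}$ the number of edges from $w\in V_n$ to $u\in V_{n+1}$.

Let $X_B$ be the set of infinite paths $x=(x_1,x_2,\dots)$ from $v_0$, and write $v_n(x)=r(x_n)$. For $x\ne y$ put $d(x,y)=2^{-k}$, where $k$ is the length of their common initial segment. This makes $X_B$ a compact space, and $d$ is an \emph{ultrametric}:
\[
d(x,z)\le\max\{d(x,y),d(y,z)\}.
\]

\subsection{Orders and their languages}\label{orders}
An \emph{order} $\om$ on $B$ consists of a linear order on each set $r^{-1}(u)$, $u\neq v_0$. A path is \emph{maximal} (\emph{minimal}) if all its edges are. The infinite maximal and minimal paths form closed sets $X_{\max}$ and $X_{\min}$. The \emph{successor} of $x\notin X_{\max}$ is obtained by replacing the first non-maximal edge of $x$ with the next edge $e'$ in the order, and replacing the preceding edges with the minimal path from $v_0$ to $s(e')$. This defines a continuous bijection $X_B\setminus X_{\max}\to X_B\setminus X_{\min}$. If it extends to a homeomorphism $\varphi_\om$ of $X_B$, then $\om$ is \emph{perfect} and $\varphi_\om$ is a \emph{Vershik map}.

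For $u\in V_N$ and $n<N$, list the paths from level $n$ to $u$ in increasing order, comparing two paths at the last edge where they differ. Their sources spell a word $w(u,n,N)$ over $V_n$. The subwords of all these words, for fixed $n$, form the \emph{language} $\mathcal L(B,\om,n)$.

\section{Skeletons and correspondences on Bratteli diagrams}

\subsection{Skeletons and associated graphs}
The three definitions of this subsection come from \cite[Section 3]{by}.

\begin{definition}\label{skeleton}
Choose two distinct edges $\wt e_v,\ol e_v\in r^{-1}(v)$ for each $v\ne v_0$, and put
\[
\wt s(v)=s(\wt e_v),\qquad \ol s(v)=s(\ol e_v).
\]
Call an infinite path \emph{maximal} if it consists of edges $\wt e_v$, and \emph{minimal} if it consists of edges $\ol e_v$. Let $\wt V_n$ and $\ol V_n$ be the sets of vertices of $V_n$ visited by maximal and by minimal paths, respectively. The choice is a \emph{skeleton} $\mathcal F$ if $\wt s(V_n)\subset\wt V_{n-1}$ and $\ol s(V_n)\subset\ol V_{n-1}$ for all $n\ge2$. An order \emph{has skeleton} $\mathcal F$ if $\ol e_v$ is the first and $\wt e_v$ the last edge of each $r^{-1}(v)$.
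\end{definition}

All orders with skeleton $\mathcal F$ have the same sets $X_{\max}$ and $X_{\min}$, so we use this notation for $\mathcal F$ as well. In \cite{by} these closed sets are given first, and the edges are then chosen to fit them. There $|r^{-1}(v)|\geq 2$, so that $\wt e_v\ne\ol e_v$ is implicit. We shall not need the other standing assumptions of \cite{by}, such as regularity.

\begin{definition}\label{correspondence}
A \emph{correspondence} associated to $\mathcal F$ is a sequence of maps $\sigma_n:\wt V_n\to2^{\ol V_n}$, $n\geq1$, whose values cover $\ol V_n$, such that the sets
\[
K_n=\{(M,m)\in X_{\max}\times X_{\min}: v_n(m)\in\sigma_n(v_n(M))\}
\]
have the following properties:
\begin{enumerate}
\item $K_1\supset K_2\supset\cdots$ (\emph{composition consistency});
\item $\bigcap_nK_n$ is the graph of a homeomorphism $\sigma:X_{\max}\to X_{\min}$.
\end{enumerate}
We call $\sigma_n$ a \emph{point map} if its values are singletons.
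\end{definition}

By (2), no value of $\sigma_n$ is empty. The maps \emph{accompanying} an order $\om$ with skeleton $\mathcal F$ are
\[
\sigma_n^\om(\wt v)=\{\ol v\in\ol V_n:\wt v\,\ol v\in\mathcal L(B,\om,n)\},\qquad \wt v\in\wt V_n.
\]
From now on we fix a skeleton $\mathcal F$ and a correspondence $\sigma$.

\begin{definition}\label{graphs}
For $n\ge2$ and $w\in V_n$, let $[w]$ be the class of all vertices of $V_n$ at which $\ol s$ and $\wt s$ take the same values as at $w$. The \emph{associated graph} $\mathcal H_n$ has these classes as vertices, with an edge $[w]\to[w']$ whenever $\ol s(w')\in\sigma_{n-1}(\wt s(w))$. A word $w_1\cdots w_p$ \emph{follows} $\mathcal H_n$ if $[w_i]\to[w_{i+1}]$ for all $i<p$.
\end{definition}

\subsection{Blocks and perfect orders}
Say that two vertices of $\ol V_n$ are \emph{linked} if some set $\sigma_n(\wt v)$ contains both. The classes of the equivalence relation generated by linking are called \emph{blocks}. Let $\wh\sigma_n(\wt v)$ be the block that contains $\sigma_n(\wt v)$.

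\begin{lemma}\label{blocks}
There are numbers $\e_n\to0$ such that, for $M\in X_{\max}$ and $m\in X_{\min}$,
\[
v_n(m)\in\wh\sigma_n(v_n(M))\quad\Longrightarrow\quad d(m,\sigma(M))\le\e_n .
\]
\end{lemma}

\begin{proof}
Let $\e_n$ be the maximum of $d(m,\sigma(M))$ over $K_n$. This function is continuous, and the compact sets $K_n$ decrease to a set on which it vanishes. Hence $\e_n\to0$.

If two minimal paths pass through vertices of $\sigma_n(\wt v)$, then both are within $\e_n$ of $\sigma(M')$, where $M'$ is any maximal path through $\wt v$. Applying the ultrametric inequality along a chain of linked vertices, we see that any two minimal paths through the same block are within $\e_n$ of each other. Finally, $\sigma(M)$ passes through the block $\wh\sigma_n(v_n(M))$.
\end{proof}

The next statement is a variant of \cite[Proposition 3.21(2)]{by}, with blocks in place of the sets $\sigma_n(\wt v)$.

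\begin{proposition}\label{perfect}
Let $\om$ be an order with skeleton $\mathcal F$. Suppose that, for all $n\ge2$ and $u\in V_{n+1}$, any two consecutive letters $ww'$ of $w(u,n,n+1)$ satisfy
\begin{equation}\label{adjacent}
\ol s(w')\in\wh\sigma_{n-1}(\wt s(w)).
\end{equation}
Then $\om$ is perfect, with $\varphi_\om=\sigma$ on $X_{\max}$.
\end{proposition}

\begin{proof}
Extend the successor map by $\sigma$ to a bijection $\varphi$ of $X_B$. By compactness it suffices to show that $\varphi$ is continuous. It is continuous on the open set $X_B\setminus X_{\max}$, and so is its restriction to $X_{\max}$. It remains to let non-maximal paths $x$ tend to some $M\in X_{\max}$.

Let $x_{n+1}$ be the first non-maximal edge of $x$, so that $n\to\infty$ as $x\to M$. Put $w=v_n(x)$ and $w'=v_n(\varphi(x))$; then $ww'$ occurs in $w(r(x_{n+1}),n,n+1)$. Choose a maximal path $M_x$ through $\wt s(w)$ and a minimal path $m_x$ through $\ol s(w')$. They share their first $n-1$ edges with $x$ and $\varphi(x)$, respectively. By \eqref{adjacent} and Lemma \ref{blocks},
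\[
d(x,M_x)\le2^{1-n},\qquad d(\varphi(x),\sigma(M_x))\le\max\{2^{1-n},\e_{n-1}\}.
\]
Thus $M_x\to M$, and therefore $\varphi(x)\to\sigma(M)$.
\end{proof}

\section{Characterizing the diagrams that support perfect orders}

To order $r^{-1}(u)$ we need a word with prescribed first and last letters, in which each $w$ occurs $f^{(n)}_{u,w}$ times, and which satisfies \eqref{adjacent}. We shall read it from an Euler circuit. We first state the relations and check their necessity.

Let $n\ge2$, $u\in V_{n+1}$ and $w\in V_n$. Write $\wt f^{(n)}_{u,w}$ for the number of edges from $w$ to $u$ other than $\wt e_u$, and $\ol f^{(n)}_{u,w}$ for the number other than $\ol e_u$. We consider non-negative integers
\begin{equation}\label{numbers}
\wt f^{(n)}_{u,w,\ol v}\,,\qquad \ol v\in\sigma_{n-1}(\wt s(w)),
\end{equation}
and read this symbol as $0$ for all other $\ol v\in\ol V_{n-1}$. The relations of \cite{by} are
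\begin{align}
\sum_{\ol v\in\ol V_{n-1}}\wt f^{(n)}_{u,w,\ol v}&=\wt f^{(n)}_{u,w} &&(w\in V_n),\label{split}\\
\sum_{w\in V_n}\wt f^{(n)}_{u,w,\ol v}&=\sum_{w':\ \ol s(w')=\ol v}\ol f^{(n)}_{u,w'} &&(\ol v\in\ol V_{n-1}),\label{balance}
\end{align}
for all $n\geq 2$ and $u\in V_{n+1}$. The second family are the \emph{balance relations}.

Given an order with skeleton $\mathcal F$, its \emph{transition count} at $(u,w,\ol v)$ is the number of occurrences in $w(u,n,n+1)$ of pairs $ww'$ with $\ol s(w')=\ol v$.

\begin{lemma}\label{necessity}
Let $\om$ have skeleton $\mathcal F$, and suppose that $\sigma^\om_n=\sigma_n$ for all $n$. Then each word $w(u,n,n+1)$, $n\geq2$, follows $\mathcal H_n$, and the transition counts of $\om$ are integers \eqref{numbers} that satisfy \eqref{split} and \eqref{balance}.
\end{lemma}

\begin{proof}
If $ww'$ occurs in $w(u,n,n+1)$, then $\wt s(w)\,\ol s(w')$ occurs in $w(u,n-1,n+1)$, so $\ol s(w')\in\sigma_{n-1}(\wt s(w))$. Thus the word follows $\mathcal H_n$, and the counts vanish where they should. Both sides of \eqref{split} count the occurrences of $w$ that are not in the last position. Both sides of \eqref{balance} count the occurrences of letters $w'$ with $\ol s(w')=\ol v$ that are not in the first position.
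\end{proof}

The graph $\mathcal H_n$ is \emph{positively strongly connected} if, for each $u\in V_{n+1}$, the classes that contain some $w$ with $\wt f^{(n)}_{u,w}>0$ induce a strongly connected subgraph. These are the classes of positive crossing number in the terminology of \cite{by}.

We use Euler's theorem in the following form; see, for instance, \cite[Section 3.4]{bm}. \emph{Suppose that in a finite directed graph, with loops and multiple arcs allowed, each vertex has equal in-degree and out-degree, and all arcs lie in one component when directions are ignored. Then some closed directed walk uses each arc exactly once.}

\begin{theorem}[cf.\ {\cite[Theorem 4.6]{by}}]\label{main}
Let $B$ be a Bratteli diagram with a skeleton $\mathcal F$ and an associated correspondence $\sigma$.
\begin{enumerate}
\item Suppose that all the graphs $\mathcal H_n$ are positively strongly connected, and that there are integers \eqref{numbers} satisfying \eqref{split} and \eqref{balance}. Then $B$ has a perfect order $\om$ with skeleton $\mathcal F$ and with $\varphi_\om=\sigma$ on $X_{\max}$.
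\item If in addition all the $\sigma_n$ are point maps, or all the integers \eqref{numbers} are positive, then $\om$ can be chosen to have these integers as its transition counts. In particular, each $w(u,n,n+1)$, $n\geq 2$, then follows $\mathcal H_n$.
\item Conversely, if a perfect order has skeleton $\mathcal F$ and accompanying maps $(\sigma_n)$, then there are integers \eqref{numbers} satisfying \eqref{split} and \eqref{balance}.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement (3) is contained in Lemma \ref{necessity}. We prove (1). For $u\in V_1\cup V_2$, order $r^{-1}(u)$ in any way that agrees with $\mathcal F$. Now fix $u\in V_{n+1}$, $n\ge2$, and drop the superscript $(n)$. Let $G_u$ be the directed graph on $V_n\sqcup\ol V_{n-1}$ with
\begin{itemize}
\item $\wt f_{u,w,\ol v}$ arcs from $w$ to $\ol v$, for each $w\in V_n$ and $\ol v\in\ol V_{n-1}$;
\item $\ol f_{u,w}$ arcs from $\ol s(w)$ to $w$, for each $w\in V_n$;
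\item one \emph{return arc} from $\wt s(u)$ to $\ol s(u)$.
\end{itemize}
Each $w\in V_n$ has in-degree $f_{u,w}$, and by \eqref{split} it has out-degree $f_{u,w}$. Relation \eqref{balance} says that each $\ol v$ has equal in-degree and out-degree. Form $\wh G_u$ by merging each block of $\ol V_{n-1}$ into one vertex, keeping all arcs. In-degrees and out-degrees are still equal.

We claim that all arcs of $\wh G_u$ lie in the component $C$ of $\ol s(u)$. Let $S=\{w:\wt f_{u,w}>0\}$; this set contains $\ol s(u)$, since $\ol e_u\ne\wt e_u$. By \eqref{split} and the definition of blocks,
\begin{equation}\label{arcs}
\text{each $w\in S$ has an arc to the image of each $\ol v\in\sigma_{n-1}(\wt s(w))$.}
\end{equation}
In particular, two members of $S$ in the same class have a common neighbour. Next let $w\in S\cap C$ and $w'\in S$, with $[w]\to[w']$. Either $w'=\ol s(u)$, or $\ol f_{u,w'}>0$ and \eqref{arcs} gives a path from $w$ to $w'$ through the image of $\ol s(w')$. In both cases $w'\in C$. Positive strong connectivity now gives $S\subset C$. The return arc gives $\wt s(u)\in C$. Every arc has an end in $S\cup\{\wt s(u)\}$, so the claim follows.

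Take an Euler circuit of $\wh G_u$ and delete the return arc. What remains is a walk
\[
\ol s(u)=w_1,\ \beta_1,\ w_2,\ \beta_2,\ \dots,\ \beta_{p-1},\ w_p=\wt s(u),
\]
in which the $\beta_i$ are blocks and each $w\in V_n$ occurs $f_{u,w}$ times. We can therefore order $r^{-1}(u)$, starting with $\ol e_u$ and ending with $\wt e_u$, so that $w(u,n,n+1)=w_1\cdots w_p$. The arcs into and out of $\beta_i$ show that
\[
\ol s(w_{i+1})\in\beta_i=\wh\sigma_{n-1}(\wt s(w_i)).
\]
This is \eqref{adjacent}, and Proposition \ref{perfect} gives (1).

Under either assumption of (2), statement \eqref{arcs} holds in $G_u$ itself, so the same argument works without merging. The walk then passes from $w$ to $\ol v$ exactly $\wt f_{u,w,\ol v}$ times, and each time it continues to some $w'$ with $\ol s(w')=\ol v$. This proves (2).
\end{proof}

\begin{remark}\label{exact}
An order with skeleton $\mathcal F$ whose words $w(u,n,n+1)$, $n\geq2$, follow $\mathcal H_n$ exists if and only if \eqref{split} and \eqref{balance} have a solution for which the arcs of each $G_u$ lie in one component. Indeed, such a solution yields the order as above. Conversely, each word of such an order traces an Euler circuit of the graph $G_u$ built from its transition counts.
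\end{remark}

\begin{example}
Loops in $\mathcal H_n$ need no special treatment. We take the data of \cite[Example 4.7]{by}. Here $V_n=\{a,b,c\}$, and $\sigma_{n-1}$ exchanges the two vertices $1,2$ of the preceding level. The pair $(\ol s,\wt s)$ equals $(1,1)$, $(2,2)$, $(1,2)$ at $a$, $b$, $c$, respectively, so $\mathcal H_n$ has a loop at $[c]$. The row of $u$ is $(1,2,1)$, and $\ol s(u)=\wt s(u)=b$. Apart from the return arc, $G_u$ consists of the six arcs of the walk
\[
b\to1\to c\to1\to a\to2\to b,
\]
and we obtain $w(u,n,n+1)=bcab$.
\end{example}

Our last example shows that the conclusion of Theorem \ref{main}(1) cannot be strengthened in either of the ways described in the introduction.

\begin{example}\label{counterexample}
Let $V_n=\{1,2,3,4\}$ for $n\ge1$, with two edges from $v_0$ to each vertex of $V_1$. For $n\geq1$, let $F_n-I$ have all rows equal to $(2,2,2,2)$ if $n\ne2$, and all rows equal to $(4,8,4,4)$ if $n=2$. This diagram is simple and all its incidence matrix entries are at least two, so it meets the standing assumptions of \cite{by}. Choose a skeleton with $\wt s(i)=\ol s(i)=i$ at all levels $n\geq 2$. Then $\wt f^{(n)}_{u,w}=\ol f^{(n)}_{u,w}$ is the $(u,w)$ entry of $F_n-I$.

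Let $\sigma_n(i)=\{i+1\}$ for $n\ge2$, with addition modulo $4$. Any $\sigma_1$ with $i+1\in\sigma_1(i)$ for all $i$ completes this to a correspondence. Each $\mathcal H_n$ then contains the cycle $1\to2\to3\to4\to1$ and is positively strongly connected. For $n\ge3$, the integers $\wt f^{(n)}_{u,i,i+1}=2$ satisfy \eqref{split} and \eqref{balance}. For any order with this skeleton, the word $W=w(1,2,3)$ begins and ends with $1$, and the letters $1,2,3,4$ occur in it $5,8,4,4$ times, respectively. We make two choices of $\sigma_1$.

(a) Let $\sigma_1(1)=\{2\}$, $\sigma_1(2)=\{1,3\}$, $\sigma_1(3)=\{2,4\}$ and $\sigma_1(4)=\{1,4\}$. The relations for $n=2$ hold with
\[
\wt f_{u,1,2}=\wt f_{u,2,1}=\wt f_{u,2,3}=\wt f_{u,3,2}=\wt f_{u,4,4}=4,\qquad \wt f_{u,3,4}=\wt f_{u,4,1}=0.
\]
(Zero values are allowed in \cite{by}; see Example 4.8 there.) Suppose that $W$ follows $\mathcal H_2$. Each of its eight letters $2$ is immediately preceded by $1$ or $3$, and there are only eight non-final letters $1$ or $3$. So every $3$ is followed by $2$. But the first $4$ must be preceded by $3$, a contradiction. Thus no order with this skeleton has all its words following the associated graphs. In this case $G_u$ has two components, while $\ol V_1$ is a single block and $\wh G_u$ is connected.

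(b) Let $\sigma_1(i)=V_1$ for all $i$. The relations for $n=2$ hold with $\wt f_{u,2,2}=5$ and all other $\wt f_{u,w,\ol v}=1$, so now all the integers \eqref{numbers} are positive. If $\sigma_2^\om=\sigma_2$, then $W$ has the form $(1234)^k1$, contrary to its letter counts. Thus, even when the integers are positive, there need not be an order whose accompanying maps equal $\sigma_n$ at every level.

In both cases Theorem \ref{main} provides a perfect order whose Vershik map sends the maximal path through the vertices $i$ to the minimal path through the vertices $i+1$.
\end{example}

\end{document}
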